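\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\To}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Li}{\text{\pounds}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Three Squares and a Perfect Power]{On Three Squares and a Perfect Power in Arithmetic Progression}
\author{Claude}
\date{Autonomous unpublished manuscript}


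\begin{abstract}
  Siksek and Stoll showed that a primitive arithmetic progression
  $(a^2,b^2,c^2,d^5)$ must be constant. We prove the same for
  $(a^2,b^2,c^2,d^n)$ whenever $n$ has a prime factor $p \le 23$; the six
  primes $7 \le p \le 23$ are new. The proof rests on a criterion of Kummer
  type that can be tested for any prime $p \ge 7$ by arithmetic modulo~$p^2$.
  A sieve with finite dilogarithms leaves one residue disc on a hyperelliptic
  curve of genus $p-1$. An infinite descent on the Jacobian then shows that
  this disc contains just one rational point.
\end{abstract}

\maketitle


\section{Introduction}

By a classical theorem of Fermat and Euler, an arithmetic progression of four
squares is constant. It is natural to ask what happens when other powers are
allowed. For three $p$-th powers, D\'enes~\cite{Denes} treated a class of
regular primes~$p$ by cyclotomic descent, and Darmon and Merel~\cite{DM}
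settled all exponents by the modular method.

Call a progression of integers {\em primitive} if its first two terms are
coprime. Bruin, Gy\H{o}ry, Hajdu and Tengely~\cite{BGHT} proved that only
finitely many primitive progressions of four perfect powers have their
exponents in a given finite set. They also showed that those made of squares
and cubes are constant. Hajdu and Tengely~\cite[Thm.~2.1]{HT} proved that a
non-constant primitive progression of squares and $p$-th powers, for a
prime~$p$, has at most six terms, and that six terms require the exponents
\begin{equation} \label{six}
  (2,p,p,2,2,2) \quad\text{or}\quad (2,2,2,p,p,2) \,.
\end{equation}
For $p=5$ they excluded every pattern of length four except $(2,2,2,5)$ and
its reverse. Siksek and Stoll~\cite{SS} removed this exception by machine
computations on three curves of genus~$4$. To our knowledge, the pattern
$(2,2,2,p)$ has not been settled for any prime $p>5$. We prove the following.

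\begin{Theorem} \label{Thm}
  Let $n \ge 2$ be divisible by a prime $p \le 23$. Then every primitive
  arithmetic progression
  \[ (a^2, b^2, c^2, d^n) \]
  is equal to $(1,1,1,1)$. In particular, this holds for $2 \le n \le 28$.
\end{Theorem}

This rules out~\eqref{six}, and so it lowers the bound of Hajdu and Tengely.

\begin{Theorem}
  For a prime $7 \le p \le 23$, a non-constant primitive arithmetic
  progression of squares and $p$-th powers has at most five terms.
\end{Theorem}

Behind Thm.~\ref{Thm} is a criterion for a general prime exponent. Let
$\chi_1$, $\chi_2$, $\chi_3$ be the quadratic characters of $\Q(\sqrt6)$,
$\Q(\sqrt3)$, $\Q(\sqrt2)$, and let $B_{m,\chi}$ denote the generalised
Bernoulli numbers. Throughout the paper, $(i,j,k)$ is a cyclic permutation of
$(1,2,3)$.

\begin{Theorem} \label{ThmCrit}
  Let $p \ge 7$ be prime. Suppose that, for some $k \in \{1,2,3\}$,
  \begin{enumerate}
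    \item[(I)] the congruences~\eqref{sieve} have only trivial solutions;
    \item[(II)] the system~\eqref{lin} of six linear equations in five
      unknowns over~$\F_p$ has only the zero solution;
    \item[(III)] $p \nmid B_{m,\chi_i} B_{m,\chi_j}$ for $m = 2,4,\dots,p-3$,
      and either $k=3$ or the order of $3$ modulo~$p$ is odd.
  \end{enumerate}
  Then every primitive arithmetic progression $(a^2,b^2,c^2,d^p)$ is constant.
\end{Theorem}

The criterion applies to $p = 7, 13, 17, 19$. For $p = 11$ and~$23$,
condition~(III) fails, and we replace it by an argument with a cusp form of
weight~$4$. We expect Thm.~\ref{Thm} to be true for every $n \ge 2$, but we do
not prove this. Nor do we prove that infinitely many primes satisfy the
criterion.

The method needs neither generators of a Mordell-Weil group nor its rank. It
draws on several earlier ideas. Our sieve is an analogue modulo~$p$ of Kim's
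method in depth two~\cite{Kim,DCW}, built from the cyclic dilogarithm classes
of Calegari, Garoufalidis and Zagier~\cite{CGZ}. Isolating a rational point by
repeated division in the Jacobian goes back to McCallum~\cite{McC}, Poonen and
Stoll~\cite{PS} and Stoll~\cite{St}. The treatment of $11$ and~$23$ uses
Ribet's construction~\cite{Ribet}, and it is modelled on Sharifi's link between
cup products and generators of an Eisenstein ideal~\cite{Sh}.

The curves are introduced in Sect.~\ref{Curves}. Sect.~\ref{S:Back} develops
the dilogarithms and the sieve, and Sect.~\ref{S:Desc} contains the descent and
the proof of Thm.~\ref{ThmCrit}. In Sect.~\ref{S:Points} we check the
conditions for $7 \le p \le 23$. These calculations were done by hand, and
the data needed to repeat them are tabulated there.


\section{Construction of the Curves} \label{Curves}

Fix a prime $p \ge 7$ and a primitive $p$-th root of unity~$\zeta$. Put
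$K = \Q(\sqrt2,\sqrt3)$ and $r_k = \sqrt{i}\sqrt{j}$. Then $\chi_k$ is the
character of $\Q(r_k)$, and $r_j r_k = i\,r_i$. Consider the conic and the
quadratic form
\[ X : u_1^2 + u_3^2 = 2u_2^2 \,, \qquad N = 2u_1^2 - u_2^2 \,. \]
A primitive progression $(a^2,b^2,c^2,d^p)$ gives a point
$P = (c:b:a) \in X(\Q)$ with $N = d^p$. We call such a point a
{\em solution}. The constant progression gives $P_0 = (1:1:1)$. The group~$V$
of sign changes $\epsilon = (\epsilon_1:\epsilon_2:\epsilon_3)$ has order~$4$,
acts on~$X$ and permutes the solutions.

Put $v_k = u_k/\sqrt{k}$ and $(E_1,E_2,E_3) = (1,-4,3)$. On~$X$ we have
\begin{equation} \label{diff}
  6\,(v_i^2 - v_j^2) = E_k N \,.
\end{equation}
The four zeros of~$N$ are given by $(v_1:v_2:v_3) = (1:\pm1:\pm1)$; we call
them {\em cusps}. Define
\[ z_k = \frac{v_i+v_j}{v_i-v_j} \,, \qquad t = \frac{v_1-v_2}{v_1-v_3} \,,
   \qquad \eta_k = z_k(P_0) \,, \qquad \lambda_i = -\frac{E_k}{E_j} \,. \]
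Explicitly,
\[ (\eta_1,\eta_2,\eta_3) = (5+2\sqrt6,\,-2-\sqrt3,\,3+2\sqrt2) \,, \qquad
   (\lambda_1,\lambda_2,\lambda_3) = (\tfrac34,-\tfrac13,4) \,. \]
The function $z_k$ is defined over $\Q(r_k)$ and has norm~$1$. It has simple
zeros at two cusps and simple poles at the other two, and
$z_k \circ \epsilon = z_k^{\epsilon_i\epsilon_j}$. The divisors of
$z_1,z_2,z_3$ are independent modulo~$p$. The function~$t$ equals $3/4$ at the
cusp $v_1=v_2=v_3$ and $0,1,\infty$ at the other cusps. By~\eqref{diff},
\begin{equation} \label{tz}
  t^2 = \frac{E_3 z_2}{E_2 z_3} \,, \qquad (1-t)^2 = \frac{E_1 z_2}{E_2 z_1} \,.
\end{equation}

\begin{Lemma} \label{LemmaUnits}
  If $P$ is a solution, then $z_k(P) = \eta_k^{n_k} w_k^p$ for $k=1,2,3$, with
  $n_k \in \Z$ and $w_k \in \Q(r_k)$ of norm~$1$.
\end{Lemma}

\begin{proof}
  Away from~$6$, the numbers $v_i+v_j$ and $v_i-v_j$ are coprime integers
  whose product is a unit times~$d^p$. The primes $2$ and~$3$ do not split in
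  $\Q(r_k)$, so $z_k(P)$, which has norm~$1$, is a unit there. Hence all
  valuations of $z_k(P)$ are divisible by~$p$. The field $\Q(r_k)$ has class
  number~$1$, and $\eta_k$ generates its units modulo $p$-th powers.
\end{proof}

For a fixed~$k$, let $C \to X$ be the cover $w^p = z_k/\eta_k$. It is defined
over~$\Q$ if we let the conjugation of $\Q(r_k)$ send $w$ to~$1/w$. It is
totally ramified at the cusps, whose preimages we also call cusps. A solution
with $n_k \equiv 1 \bmod p$ lifts to~$C(\Q)$, and $P_0$ lifts with $w=1$. We
use the same letters for the lifts. With $Y = 2v_k/(v_i-v_j)$, the relation
$\sum E_m v_m^2 = 0$ gives the model
\begin{equation} \label{model}
  C : Y^2 = z_k^2 + 2\,\frac{E_j-E_i}{E_k}\,z_k + 1 \,, \qquad z_k = \eta_k w^p
\end{equation}
over~$K$. The quadratic has discriminant $-16E_iE_j/E_k^2$. So $C$ is
hyperelliptic of genus $p-1$, with good reduction outside~$6p$.


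\section{Dilogarithms Modulo $p$} \label{S:Back}

For $F = \Q$ or~$K$, let $\Gamma_F$ be the Galois group of the maximal
extension of~$F$ unramified outside $6p\infty$. We write $\omega$ for the
cyclotomic character modulo~$p$ and for its Teichm\"uller lift. Let $W$ be the
ring of integers of~$\Q_p^{\rm ur}$, and fix an embedding
$K \subset \Q_p^{\rm ur}$. A tilde denotes the $p$-th root of the reduction
modulo~$p$.

\subsection{The Cyclic Dilogarithm} \label{SS:Cyc}

Let $G$ be $\Gamma_K$, or $\pi_1(C_K)$, or the absolute Galois group of a
finite unramified extension of~$\Q_p$. In each case
$\omega : G \to \F_p^\times$ is onto. Put $U = H^1(G,\F_p(1))$ and
$G_1 = \ker\omega$. Let $G_2 \subset G_1$ be the common kernel of the classes
in~$U$, and put
\[ \CH(G) = \Hom_G(G_2,\F_p(2)) \,. \]
The group $G/G_1$ acts on $G_1/G_2$ through~$\omega$. Therefore
$H^1(G/G_2,\F_p(2)) = 0$ and $H^2(G/G_2,\F_p(2)) = \bigwedge^2 U$, and the
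inflation-restriction sequence reads
\begin{equation} \label{exact}
  0 \To H^1(G,\F_p(2)) \To \CH(G) \stackrel{\partial}{\To}
  {\textstyle\bigwedge^2} U \stackrel{\cup}{\To} H^2(G,\F_p(2)) \,.
\end{equation}
Up to sign, $\partial h$ is the form $h([g,g'])$ on $G_1/G_2$. All of this is
functorial in~$G$.

For $\eta,\lambda \in U$, let $M$ be the extension of $\F_p(1)^2$ by $\F_p(2)$
with class $(\eta,\lambda)$. A class in $H^1(G,M)$ has an image in~$U^2$ and a
restriction to~$G_2$. With a suitable choice of sign, these give a functorial
map
\begin{equation} \label{triples}
  H^1(G,M) \To
  \{(x,y,h) \in U^2 \times \CH(G) : \partial h = x\wedge\eta + y\wedge\lambda\} \,.
\end{equation}
Comparing \eqref{exact} with the cohomology sequence of~$M$ shows that it is an
isomorphism.

In this subsection and the next, $t \ne 0,1$ is any element of the underlying
field such that $t$ and $1-t$ define Kummer classes in~$U$. Following
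\cite[\S2]{CGZ}, put
\[ \varepsilon(x) = \prod_{a=1}^{p-1} (1-\zeta^a x)^a \,, \qquad x^p = t \,. \]
Then $\varepsilon(\zeta x) = \varepsilon(x)(1-x)^p/(1-t)$. Modulo $p$-th
powers, replacing $\zeta$ by $\zeta^a$ raises $\varepsilon(x)$ to the
power~$1/a$, and we have $\varepsilon(1/x) = \varepsilon(x)^{-1}$ and
$\varepsilon(1) = 1$. At a place where $G$ is unramified, the valuation of
$\varepsilon(x)$ is divisible by~$p$. Indeed, either all the factors
$1-\zeta^a x$, $a \bmod p$, have the same valuation, or just one is a non-unit
and it has the valuation of $1-t$. So the Kummer character of
$\varepsilon(x)$, tensored with~$\zeta$, is an element of~$\CH(G)$. The formula
for $\varepsilon(\zeta x)$ shows that its commutator form is
$\pm\, t \wedge (1-t)$, with a universal sign. Adjusting this sign, we get
\[ [t] \in \CH(G) \quad\text{with}\quad \partial[t] = t \wedge (1-t) \,. \]
These classes are compatible with localisation and with specialisation at
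points of~$C$ where $t \ne 0,1,\infty$.

\begin{Lemma} \label{LemmaInj}
  The map $\partial$ is injective on $\CH(\Gamma_K)$.
\end{Lemma}

\begin{proof}
  We have $\zeta_K(-1) = (-\frac1{12})(-1)(-2)(-6) = 1$ and $w_2(K) = 48$.
  The odd part of the Birch-Tate formula $\#K_2(\CO_K) = w_2(K)|\zeta_K(-1)|$
  holds by~\cite{MW}, so $p \nmid \#K_2(\CO_K)$. The residue fields of~$K$
  above $2$ and~$3$ are $\F_2$ and~$\F_9$. By Tate~\cite{Tate},
  $H^2(\Gamma_K,\F_p(2)) = K_2(\CO_K[1/6p])/p = 0$. As $K$ is totally real, the
  Euler characteristic formula gives $H^1(\Gamma_K,\F_p(2)) = 0$.
\end{proof}

\subsection{The Finite Dilogarithm} \label{SS:Fin}

Let $F/\Q_p$ be finite and unramified. For $u \in F^\times$, let $\ell(u)$ be
the residue of $p^{-1}\log u$, where $\log p = 0$. Put
$\Li_m(s) = \sum_{a=1}^{p-1} s^a/a^m$. Call $t \in F \setminus \{0,1\}$
{\em admissible} if $p$ divides the valuations of $t$ and $1-t$. For such~$t$
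we define the element
\begin{equation} \label{Delta}
  \Delta(t) = \frac{\Li_2(\tilde t) + \frac12\,\ell(t)\,\Li_1(\tilde t)}{t-1}
\end{equation}
of the residue field if $\tilde t \ne 0,1,\infty$, and we put $\Delta(t) = 0$
otherwise. The definition is suggested by Besser's comparison of finite and
$p$-adic polylogarithms~\cite{Besser}.

Suppose $\tilde t \ne 0,1,\infty$, and let $s$ lift~$\tilde t$. Modulo $p^2$ we
have $s^p \equiv t(1-p\ell(t))$, likewise for $1-s$, and
$s^p + (1-s)^p \equiv 1 - p\Li_1(s)$. Hence
\begin{equation} \label{entropy}
  t\,\ell(t) + (1-t)\,\ell(1-t) = \Li_1(\tilde t) \,.
\end{equation}
We also have $\Delta(1-t) = -\Delta(t)$. By~\eqref{entropy}, this is the
identity $s^p\Li_2(s) + (1-s)^p\Li_2(1-s) + \frac12\Li_1(s)^2 = 0$ in
$\F_p[s]$ of Granville~\cite{Gr}. (The left side has degree less than~$2p$ and
derivative zero, and it vanishes at $0$ and~$1$.)

\begin{Lemma} \label{LemmaLocal}
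  Let $t_1,t_2,\ldots \in F$ be admissible. If $\sum m_a[t_a] = 0$ over~$F$,
  with $m_a \in \F_p$, then $\sum m_a \Delta(t_a) = 0$.
\end{Lemma}

\begin{proof}
  Write $F(\zeta) = F(\pi)$ with $\pi^{p-1} = -p$, and normalise
  $\ord\pi = 1$. The fixed field $F'$ of~$G_2$ is obtained by adjoining the
  $p$-th roots of all elements of~$F$. Since $2p-4>p$, the map
  $e(\alpha) = 1+\pi^p\alpha$ is a homomorphism from
  $\{\alpha \in F' : \ord\alpha \ge -2\}$ to $F'^\times/(F'^\times)^p$.
  Write $\sim$ for congruence modulo its kernel. Then
  \begin{align*}
    \alpha &\sim 0 \quad (\ord\alpha>0) \,, &
    \alpha/\pi &\sim 0 \quad (\alpha \in \CO_F) \,, &
    \alpha^p &\sim \alpha \quad (\ord\alpha \ge -2/p) \,.
  \end{align*}
  The second relation holds because $1-p\alpha \in F$, and the third follows
  by expanding $(1+\pi\alpha)^p$.

  For $u \in \CO_F^\times$, write $u^{1/p} = s(1+Z)$ with $s$ a Teichm\"uller
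  representative, so that $\ord Z \ge 1-1/p$. Put $\ell_u = p^{-1}\log u$ and
  $y_u = -\pi^{-1}\sum_{a=1}^{p-1}(-Z)^a/a$. Then $\ord y_u \ge -1/p$ and
  $\ell_u = \log(1+Z) \equiv \pi y_u + (\pi y_u)^p/p \bmod p$, that is,
  \begin{equation} \label{AS}
    y_u^p \equiv y_u - \ell_u/\pi \bmod \pi^{p-2} \,.
  \end{equation}
  So $y_{uu'} - y_u - y_{u'}$ is a rational integer modulo $\pi^{p-2}$. It
  follows that
  \[ \langle u,u'\rangle = (\ell_u y_{u'} - \ell_{u'} y_u)/2\pi \]
  is bilinear and alternating modulo~$\sim$.

  Modulo $p$-th powers, $\varepsilon(x)$ equals
  $\prod_a \bigl((1-\zeta^a x)/(1-x)\bigr)^{\omega(a)}$ when $|x| \le 1$ and
  $|1-x| = 1$. The logarithm of this product is analytic on that affinoid.
  Its expansion at~$0$ is $-g\sum_{p \nmid m} x^m/(m\,\omega(m))$, where
  $g = \sum_a \omega(a)\zeta^a \in \pi^{p-2}\Z_p^\times$. The affinoid has
  irreducible reduction, so the logarithm is congruent to
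  $g\Li_2(x)/(x^p-1)$ modulo~$gp$ on all of it. Thus, up to a constant factor
  in~$\F_p^\times$, the class $[t]$ is given by $e(\alpha)$ with
  \[ \alpha = \pi^{-2}\Li_2(x)/(t-1) \,. \]
  If $\tilde t = 0$, then $p \mid x$ and $[t] = 0$. The case
  $\tilde t = \infty$ follows by inversion. If $\tilde t = 1$, we can take
  $x \equiv 1 \bmod p^{p-1}$; then $\varepsilon(x)/\varepsilon(1)$ is a $p$-th
  power and again $[t] = 0$. We discard these terms.

  For the other~$t$, write $\ell,y,\ell',y'$ for
  $\ell_t,y_t,\ell_{1-t},y_{1-t}$. Let $s$ be the Teichm\"uller lift
  of~$\tilde t$, and put $l_m = \Li_m(s)/(t-1)$ and $\rho = s/(1-s)$. Modulo~$p$
  we have $l_0 = \rho^p-\rho$, and $l_1 + \rho^p\ell = -\ell'$
  by~\eqref{entropy}. Taylor expansion gives
  \[ \alpha \sim \pi^{-2}l_2 + \pi^{-1}l_1 y + \tfrac12 l_0 y^2 \,. \]
  Comparing $\rho y^2$ and $yy'$ with their $p$-th powers by means
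  of~\eqref{AS}, we find
  \[ l_0 y^2 \sim \rho^p(2\pi^{-1}\ell y - \pi^{-2}\ell^2) \,, \qquad
     \pi^{-1}(\ell y' + \ell' y) \sim \pi^{-2}\ell\ell' \,. \]
  Therefore
  \[ \alpha \sim \pi^{-2}(l_2 - \tfrac12\rho^p\ell^2) - \pi^{-1}\ell' y
            \sim \pi^{-2}(l_2 + \tfrac12\ell\,l_1) + \langle t,1-t\rangle \,, \]
  and $l_2 + \frac12\ell\,l_1$ lifts $\Delta(t)$.

  The hypothesis implies $\sum m_a\, t_a \wedge (1-t_a) = 0$, so the brackets
  cancel in the sum. Hence $1+\pi^{p-2}\Sigma$ is a $p$-th power in~$F'$ for
  some lift $\Sigma \in \CO_F$ of $\sum m_a\Delta(t_a)$. By Kummer theory it
  lies in $F^\times (F(\pi)^\times)^p$. A principal unit in this group is
  $\equiv 1 \bmod \pi^{p-1}$, so $p \mid \Sigma$.
\end{proof}

\subsection{The Sieve} \label{SS:Sieve}

From now on $t$ is again the function on~$X$ of Sect.~\ref{Curves}. Define the
formal sums
\begin{gather*}
  \xi_i = \sum_{\epsilon \in V} \epsilon_j\epsilon_k\,[t\circ\epsilon] \,, \\
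  \beta_1 = 2[-\eta_1] - \tfrac83[\eta_1] \,, \qquad
  \beta_2 = 2[-\eta_2] - 2[\eta_2] \,, \qquad \beta_3 = 2[\eta_3] \,,
\end{gather*}
and $\alpha_i = \xi_i(P_0) - \beta_i$. From~\eqref{tz} and from
$(1-\eta)^2 = \eta(\eta+\eta^{-1}-2)$ we obtain
\begin{equation} \label{bd}
  \partial\xi_i = z_j\wedge z_k + z_i\wedge\lambda_i \,, \qquad
  \partial\alpha_i = \eta_j\wedge\eta_k \,, \qquad
  \partial\beta_i = \eta_i\wedge\lambda_i \,.
\end{equation}

Call $P \in X(\Q_p^{\rm ur})$ {\em admissible} if it is not a cusp and $p$
divides the valuation of~$N$ in coprime integral coordinates. Then each
$t(\epsilon P)$ is admissible. Extend $\Delta$ linearly to formal sums. For
admissible $P \in X(\Q_p)$, put
\begin{equation} \label{defs}
  \begin{gathered}
    L_i(P) = \frac{\ell(z_i(P))}{r_i} \,, \qquad
    D_i(P) = \frac{\Delta(\xi_i(P))}{r_i} \,, \qquad L_i^0 = L_i(P_0) \,, \\
    A_i = \frac{\Delta(\alpha_i)}{r_i} \,, \qquad
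    B_i = \frac{\Delta(\beta_i)}{r_i} \,, \qquad
    \mu_i = \ell(\lambda_i) \,, \qquad \delta = \Delta(\tfrac34) \,.
  \end{gathered}
\end{equation}
The Galois group of~$K$ acts on $v_1,v_2,v_3$ by sign changes, so all these
quantities lie in~$\F_p$ and do not depend on the embedding of~$K$.

\begin{Proposition} \label{PropSieve}
  A solution~$P$ and its exponents $n_1,n_2,n_3$ satisfy
  \begin{equation} \label{sieve}
    L_i(P) = L_i^0\,n_i \,, \qquad D_i(P) = A_i\,n_jn_k + B_i\,n_i
    \qquad (i=1,2,3) \,.
  \end{equation}
\end{Proposition}

\begin{proof}
  The first equation follows from Lemma~\ref{LemmaUnits}. By that lemma
  and~\eqref{tz}, $\xi_i(P) - n_jn_k\alpha_i - n_i\beta_i$ defines an element
  of $\CH(\Gamma_K)$. It is killed by~$\partial$, so it is zero by
  Lemma~\ref{LemmaInj}. Now apply Lemma~\ref{LemmaLocal}.
\end{proof}

We regard \eqref{sieve} as a system for an admissible $P \in X(\Q_p)$ and
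$(n_1,n_2,n_3) \in \F_p^3$. The group $V$ acts on its solutions, with
$n_i \mapsto \epsilon_j\epsilon_k n_i$. A solution of~\eqref{sieve} is
{\em trivial} if, up to this action, $P \equiv P_0 \bmod p$ and
$n_1=n_2=n_3=1$. This is the meaning of condition~(I).

To make the test finite, we multiply \eqref{entropy} by $v_1-v_3$ and
use~\eqref{tz}. This gives
\[ \sum_{i=1}^3 (v_j-v_k)\bigl(\ell(z_i)-\ell(E_i)\bigr) = \Phi(\tilde v) \,, \]
where $\Phi$ is the form of degree~$p$ over~$\F_p$ given by
$\Phi(v) = -2(v_1-v_3)^p\Li_1(t)$. It vanishes at the cusps. The identity holds
at all admissible points, including those that reduce to a cusp. Separating it
according to the characters of $\{\pm1\}^3$, we get
\begin{equation} \label{cross}
  v_k\,\ell(z_j) - v_j\,\ell(z_k) = \mu_i v_i + \Phi_i(\tilde v) \,.
\end{equation}
Here $\Phi_i$ has degree~$p$, vanishes at the cusps, and is odd in~$v_i$ and
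even in $v_j$ and~$v_k$.

Let $P, P' \in X(\Q_p)$ be admissible with the same reduction
$(u_1:u_2:u_3)$, and let a dot denote the change from $P$ to~$P'$.
By~\eqref{cross}, the $\dot\ell(z_i)$ are proportional to the~$v_i$. By
\eqref{Delta} and~\eqref{entropy},
$2\dot\Delta(t) = \ell(t)\dot\ell(1-t) - \ell(1-t)\dot\ell(t)$. In view
of~\eqref{bd}, there is $\theta \in \F_p$ such that
\begin{equation} \label{vary}
  \begin{aligned}
    L_i(P') &= L_i(P) + \theta u_i \,, \\
    D_i(P') &= D_i(P) + \tfrac12\theta\,
               \bigl(i\,u_kL_j(P) - i\,u_jL_k(P) - \mu_i u_i\bigr) \,.
  \end{aligned}
\end{equation}
So (I) can be decided from one point~$P$ above each $V$-orbit in $X(\F_p)$.


\section{Descent on the Jacobian} \label{S:Desc}

We now fix~$k$ and write $J$ for the Jacobian of~$C$. Condition~(II) refers to
the following system in $\gamma,\phi_i,\phi_j,x_i,x_j \in \F_p$.
\begin{equation} \label{lin}
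  \begin{aligned}
    2(1-\chi_j(p))\,\phi_i &= (i-k)\,\gamma \,, \\
    2(1-\chi_i(p))\,\phi_j &= (j-k)\,\gamma \,, \\
    L_i^0 x_i &= 2\gamma + L_k^0\phi_i - \mu_j\phi_j/j \,, \\
    L_j^0 x_j &= 2\gamma + L_k^0\phi_j + \mu_i\phi_i/i \,, \\
    A_i x_j + B_i x_i &= i L_j^0\gamma + \delta\phi_j/j \,, \\
    A_j x_i + B_j x_j &= -j L_i^0\gamma + \delta\phi_i/i \,.
  \end{aligned}
\end{equation}

\subsection{The $p$-Torsion} \label{SS:Tors}

The automorphism $w \mapsto \zeta w$ makes the $p$-adic Tate module of~$J$ free
of rank~$2$ over $\Z_p[\zeta]$. Choose $\pi \in \Z_p[\zeta]$ with
$\pi^{p-1} = -p$. The Galois group acts on this endomorphism through
$\chi_k\omega$. Put $T_m = \pi^{m-1}J[p]$. The $p$-th roots of $z_i$ and~$z_j$
define independent unramified covers of~$C$, both pulled back from~$X$. They
identify $T_1/T_2$ with $\chi_i\omega \oplus \chi_j\omega$. Hence
\begin{equation} \label{graded}
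  T_m/T_{m+1} \cong \chi_i\omega^m \oplus \chi_j\omega^m \qquad (1 \le m \le p-1) \,.
\end{equation}
In particular, the points of $J[p]$ fixed by the inertia group $I_p$ at~$p$
form the subgroup $T_{p-1} = J[\pi]$.

On~$C$ we have $\partial\xi_i = z_j\wedge\eta_k + z_i\wedge\lambda_i$.
By~\eqref{triples}, the triple $(z_j,z_i,\xi_i)$ is a class in
$H^1(\pi_1(C_K),M_i)$, where $M_i$ is the extension with class
$(\eta_k,\lambda_i)$. After subtracting its value at~$P_0$, this class is
induced by a homomorphism of $\Gamma_K$-modules
\begin{equation} \label{toM}
  J[p] \To M_i \,,
\end{equation}
which kills $T_3$ by~\eqref{graded}. Over any extension of~$K$, it sends the
Kummer class of a degree zero divisor $\sum m_aP_a$, supported on rational
points other than cusps, to $\sum m_a\,(z_j,z_i,\xi_i)(P_a)$. The same applies
to~$\xi_j$.

The descent will use (III) only through the following property.
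\begin{enumerate}
  \item[(III$'$)] {\em A class in $H^1(\Gamma_\Q,T_2)$ that is trivial
    on~$I_p$ is zero.}
\end{enumerate}

\begin{Lemma} \label{LemmaReg}
  Condition {\rm (III)} implies {\rm (III$'$)}.
\end{Lemma}

\begin{proof}
  Suppose that such a class comes from $H^1(\Gamma_\Q,T_m)$, with
  $2 \le m \le p-1$. Its lift is still trivial on~$I_p$, since
  $(T_2/T_m)^{I_p} = 0$. By induction on~$m$, it is enough to show that a class
  $b \in H^1(\Gamma_\Q,\chi\omega^m)$ trivial on~$I_p$ is zero, for
  $\chi \in \{\chi_i,\chi_j\}$.

  All three characters are ramified at~$2$, and $\chi_1,\chi_2$ are ramified
  at~$3$. The character $\chi_3$ occurs only if $k \ne 3$, and then
  $\chi_3(3) = -1$ is not a power of $3$ modulo~$p$. So no twist $\chi\omega^m$
  has cohomology over $\Q_2$ or~$\Q_3$. Thus $b$ is unramified everywhere. It
  is therefore a homomorphism on $\Cl(\chi\omega^m)$, the $\chi\omega^m$-part
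  of the $p$-class group of~$K(\zeta)$.

  We use two standard facts \cite[Ch.~6 and~10]{Wash}. For an odd character
  $\psi \ne \omega$ of this field, $B_{1,\psi^{-1}}$ annihilates $\Cl(\psi)$.
  For even~$\psi$, the reflection theorem states that
  \begin{equation} \label{refl}
    \operatorname{rank}\Cl(\psi) \le \operatorname{rank}\Cl(\omega\psi^{-1})
    \le 1 + \operatorname{rank}\Cl(\psi) \,.
  \end{equation}
  For even $m \le p-3$ we have
  $B_{1,\chi\omega^{m-1}} \equiv B_{m,\chi}/m \bmod p$. So
  $p \nmid B_{m,\chi}$ implies $\Cl(\chi\omega^{p-m}) = \Cl(\chi\omega^m) = 0$.
  This covers all twists except $\chi\omega^{p-1} = \chi$, and $\Cl(\chi) = 0$
  because the quadratic field has class number~$1$.
\end{proof}

\subsection{Reduction Modulo $p$} \label{SS:Red}

Let $\CC$ be the projective hyperelliptic model over~$W$ given
by~\eqref{model}. Its special fibre has the form $Y^2 = q(w)^p$ with $q$ a
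separable quadratic, so it is integral, with two singular points where $Y=0$.
Its normalisation is a conic~$\tilde X$ with coordinates
$\tilde v_1,\tilde v_2,\tilde v_3$, on which $\tilde z_k = \tilde\eta_k w$. The
scheme $\CJ = \Pic^0_{\CC/W}$ is smooth and separated with generic fibre~$J$
\cite[\S9.3, Thm.~1]{BLR}, so $\CJ(W) \subset J(\Q_p^{\rm ur})$.

The forms $w^{m-1}dw/Y$, $1 \le m \le p-1$, are a basis of the invariant
differentials of~$\CJ$. We write $\log$ for the vector of their integrals. It
maps the kernel of reduction $\CJ^1 \subset \CJ(W)$ isomorphically
onto~$pW^{p-1}$.

Call a point of $\CC(W)$ {\em good} if $w$ and $Y$ are units there;
equivalently, $N$ and $u_k$ are units. Every element of $\CJ(W)$ is represented
by a divisor supported on good points. To see this, write it as a difference of
two sufficiently ample classes, choose general sections on the special fibre,
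and lift them.

Let $\CV$ be the $\bar\F_p$-span of the functions $w^m/Y$, $0 \le m \le p$,
on~$\tilde X$. These are the functions that are odd under $v_k \mapsto -v_k$,
have poles of order at most~$p$ where $Y=0$, and are regular elsewhere. Let
$\CV_0$ be the subspace of functions vanishing at the cusps; it is spanned by
the $w^m/Y$ with $1 \le m \le p-1$. A complement is spanned by
\[ f_i = \frac{v_i}{v_k} = \frac{z_k+1}{Y} \qquad\text{and}\qquad
   f_j = \frac{v_j}{v_k} = \frac{z_k-1}{Y} \,. \]

Suppose $R \in \CJ(W)$ reduces to the class of $\sum m_a\bar P_a$, with smooth
points~$\bar P_a$. For $h \in \CV$, put
\[ \nu_R(h) = \sum m_a\,h(\bar P_a) \,. \]
This is well defined. Indeed, let $g$ be a unit at the singular points. Since
$dY = 0$, we have $dg/g = (g_0(w) + Yg_1(w))\,dw$ with $g_0,g_1$ regular there.
At these points $hg_0\,dw$ has no residue because it is odd, and $hYg_1\,dw$ is
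regular. By the residue theorem, $h$ sums to zero over the divisor of~$g$.

\begin{Lemma} \label{LemmaLog}
  Let $R \in \CJ(W)$.
  \begin{enumerate}
    \item[(a)] We have $\log R \in W^{p-1}$, and its $m$-th coordinate reduces
      to $\nu_R(w^m/Y)/m$.
    \item[(b)] We have $J[\pi] \subset \CJ(W)$.
    \item[(c)] If $\nu_R = 0$, then $R \in p\CJ(W)$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (a) On the residue disc of a good point, $w^{m-1}dw/Y$ has the primitive
  \[ \Omega = w^m \sum_{a \ge 0} \frac{(-p)^a}{m^{a+1}}
              \Bigl(z_k\frac{d}{dz_k}\Bigr)^a \frac1Y
            \equiv \frac{w^m}{mY} \bmod p \,. \]
  The disc is stable under~$\zeta$, and $\Omega(\zeta P) = \zeta^m\Omega(P)$.
  The fibres of $C \to X$ are linearly equivalent. So for good points
  $P$ and~$P'$,
  \[ p\,[P-P'] = \sum_{a \bmod p} [P-\zeta^aP] - \sum_{a \bmod p} [P'-\zeta^aP'] \,. \]
  It follows that the integral from $P'$ to~$P$ is $\Omega(P)-\Omega(P')$,
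  which proves~(a). We also see that $p\CJ(W) \subset \CJ^1$.

  (b) Differences of cusps lie in $\CJ(W) \cap J[\pi]$. At the cusps,
  $(f_i,f_j)$ takes the four values $(\pm1,\pm1)$. As $\#J[\pi] = p^2$, these
  differences generate $J[\pi]$, and $T \mapsto \nu_T$ is injective on~$J[\pi]$.

  (c) We first show that $\log : \CJ(W) \to W^{p-1}$ is onto. It suffices to do
  so modulo~$p$. There the image is generated by the differences of points on
  an irreducible curve, so it is a closed subgroup. If it were proper, there
  would be a non-trivial relation
  $\sum_{m,a} c_{m,a}(w^m/Y)^{p^a} = \text{const}$, with $1 \le m \le p-1$.
  After taking $p$-th roots, we may assume that some $c_{m,0}$ is non-zero.
  Differentiation gives $\sum m\,c_{m,0}w^m = 0$, a contradiction. Hence $\log$
  is onto, and therefore $\CJ^1 = p\CJ(W)$.

  If $\nu_R = 0$, then (a) gives $R = R_1+T$ with $R_1 \in \CJ^1$ and
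  $\log T = 0$. Since $pT \in \CJ^1$, we have $pT = 0$, so
  $T \in J[p]^{I_p} = J[\pi]$. Finally $\nu_T = 0$ forces $T=0$.
\end{proof}

\subsection{The Dilogarithm on the Special Fibre} \label{SS:Fibre}

Let $\vartheta = w\,d/dw$, acting on functions on~$\tilde X$. At good points,
$\ell(z_k)$ is equal to the constant $\ell_k = r_kL_k^0$.

\begin{Lemma} \label{LemmaFun}
  At good points, the values of $\ell(z_i)$, $\ell(z_j)$, $\Delta(\xi_i)$,
  $\Delta(\xi_j)$ are given by functions
  $\ell_i,\ell_j,\Delta_i,\Delta_j \in \CV$. Modulo~$\CV_0$,
  \[ \ell_i \equiv \ell_kf_i - \mu_jf_j \,, \quad
     \ell_j \equiv \ell_kf_j + \mu_if_i \,, \quad
     \Delta_i \equiv \delta f_j \,, \quad \Delta_j \equiv \delta f_i \,. \]
  Moreover, $\vartheta\ell_i = f_i - \tilde f_i$,
  $\vartheta\ell_j = f_j - \tilde f_j$ and
  \begin{align*}
    2\vartheta\Delta_i &= 2\ell_j - \ell_k(f_j+\tilde f_j) - \mu_i(f_i+\tilde f_i) \,, \\
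    2\vartheta\Delta_j &= -2\ell_i + \ell_k(f_i+\tilde f_i) - \mu_j(f_j+\tilde f_j) \,.
  \end{align*}
\end{Lemma}

\begin{proof}
  By~\eqref{cross},
  \[ \ell_j = \ell_kf_j + \mu_if_i + \Phi_i(\tilde v)/v_k \,, \qquad
     \ell_i = \ell_kf_i - \mu_jf_j - \Phi_j(\tilde v)/v_k \,, \]
  and the last term of each formula is in~$\CV_0$. By~\eqref{tz}, $\ell(t)$ and
  $\ell(1-t)$ are then functions on~$\tilde X$ whose only poles are where
  $Y=0$, of order at most~$p$. The same is true of $\Delta(t)$: it vanishes at
  $t = 0,\infty$ by~\eqref{Delta}, and at $t=1$ because
  $\Delta(1-t) = -\Delta(t)$. At the remaining cusp we have $t = 3/4$ and
  $\ell(t) = \mu_1$, so its value there is~$\delta$. Since $\xi_i$ and~$\xi_j$
  are odd in~$v_k$, we get $\Delta_i,\Delta_j \in \CV$. At the cusp
  $v = \epsilon$, the value of $\Delta_i$ is
  $\epsilon_j\epsilon_k\delta = \delta f_j$, and similarly for~$\Delta_j$.

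  For $g$ in the group generated by the $z_m$, the $t\circ\epsilon$, the
  $1-t\circ\epsilon$ and the constants $2$ and~$3$, put
  $\nabla g = \vartheta\ell(g) + \vartheta\tilde g/\tilde g$. This is additive
  in~$g$ and vanishes on constants. As $\Li_1'(s) = (1-s)^{p-1} - s^{p-1}$,
  differentiating~\eqref{entropy} gives
  \[ t\,\nabla t + (1-t)\,\nabla(1-t) = 0 \,. \]
  The argument that led to~\eqref{cross} shows that the $\nabla z_m$ are
  proportional to the~$v_m$. Since $\nabla z_k = 1$, we get $\nabla z_i = f_i$
  and $\nabla z_j = f_j$. In the same way
  $\vartheta\tilde z_i/\tilde z_i = \tilde f_i$ and
  $\vartheta\tilde z_j/\tilde z_j = \tilde f_j$. This gives $\vartheta\ell_i$
  and~$\vartheta\ell_j$.

  Finally put $\Theta g = \nabla g + \vartheta\tilde g/\tilde g$.
  Differentiating~\eqref{Delta}, and using \eqref{entropy} and the last
  display, we find
  \[ 2\vartheta\Delta(t) = \ell(t)\,\Theta(1-t) - \ell(1-t)\,\Theta t \,. \]
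  The right side depends linearly on $t\wedge(1-t)$. We have $\Theta z_k = 2$,
  $\Theta z_i = f_i+\tilde f_i$ and $\Theta z_j = f_j+\tilde f_j$. So the last
  two formulas follow from~\eqref{bd}.
\end{proof}

\subsection{The Infinite Descent} \label{SS:Inf}

\begin{Proposition} \label{PropDesc}
  If {\rm (I)}, {\rm (II)} and {\rm (III$'$)} hold, then every primitive
  arithmetic progression $(a^2,b^2,c^2,d^p)$ is constant.
\end{Proposition}

\begin{proof}
  Let $P$ be a solution. By Prop.~\ref{PropSieve} and~(I), we can change signs
  so that $P \equiv P_0 \bmod p$ and $n_k = 1$. Then $P$ lifts to $C(\Q)$, with
  $w(P) = 1+\tau$ and $\tau \in pW$. Suppose that $P \ne P_0$. Then
  $\tau \ne 0$, as $w$ is a parameter on the residue disc of~$P_0$. Put
  $Q = [P-P_0]$. Every coordinate of $\log Q$ is
  $\tau\,(Y(P_0)^{-1} + O(p))$. By Lemma~\ref{LemmaLog}(a), there is a largest
  $e \ge 0$ such that
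  \[ Q = p^eR \qquad\text{with}\quad R \in J(\Q) \cap \CJ(W) \,. \]
  We will show that $R$ can be divided once more. Write $\nu = \nu_R$.

  Since $w(P)$ has norm~$1$, the residue of $\tau/p^e$ is $r_k\gamma$ for some
  $\gamma \in \F_p$. As $\vartheta Y = 0$, Lemma~\ref{LemmaLog}(a) says that
  $\nu(h) = r_k\gamma\,(\vartheta h)(P_0)$ for $h \in \CV_0$. The function
  $u_i/u_k$ and the point~$R$ are defined over~$\Q$, and Frobenius preserves
  good points. Hence $\phi_i = \nu(u_i/u_k)$ lies in~$\F_p$, and so does
  $\phi_j = \nu(u_j/u_k)$. We have
  \[ f_i(P_0) = \frac{r_j}{i} \,, \quad f_j(P_0) = \frac{r_i}{j} \,, \quad
     \nu(f_i) = \frac{r_j\phi_i}{i} \,, \quad \nu(f_j) = \frac{r_i\phi_j}{j} \,. \]
  Since $\vartheta f_i = \vartheta f_j = 0$, we conclude that
  \begin{equation} \label{nu}
    \nu(h) = r_k\gamma\,(\vartheta h)(P_0) + c_i\nu(f_i) + c_j\nu(f_j)
    \quad\text{if } h \equiv c_if_i + c_jf_j \bmod \CV_0 \,.
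  \end{equation}

  Apply this to $h = \tilde f_i$. We have $\tilde f_i \equiv f_i \bmod \CV_0$
  and $\vartheta\tilde f_i = \frac12\tilde f_j(1-\tilde f_i^2)$. On the other
  hand, $\nu(\tilde f_i) = \nu(f_i)^{1/p} = \chi_j(p)\nu(f_i)$. We obtain
  \[ 2(\chi_j(p)-1)\,\phi_i = \chi_i(p)\,(i-k)\,\gamma \,, \]
  and likewise with $i$ and $j$ exchanged. So $\gamma = 0$ unless
  $\chi_i(p) = \chi_j(p) = -1$, and the first two equations of~\eqref{lin}
  hold. We also see that $\gamma(f_i+\tilde f_i)$ and $\gamma(f_j+\tilde f_j)$
  vanish at~$P_0$.

  Now let $\kappa \in H^1(\Gamma_\Q,J[p])$ be the Kummer class of~$R$. Its
  image in $H^1(\Gamma_\Q,\chi_i\omega)$ is represented by a $\{2,3,p\}$-unit
  of norm~$1$ in $\Q(r_i)$. Locally at~$p$ it is a product of values of~$z_i$
  at good points, hence a unit modulo $p$-th powers. So it equals
  $\eta_i^{x_i}$ for some $x_i \in \F_p$. Define $x_j$ in the same way. By
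  \eqref{bd} and Lemma~\ref{LemmaInj}, the image of $\kappa$ under~\eqref{toM}
  must be
  \[ (\eta_j^{x_j},\ \eta_i^{x_i},\ x_j\alpha_i + x_i\beta_i) \,. \]
  We localise at~$p$, represent $R$ by good points over a finite unramified
  extension, and apply Lemma~\ref{LemmaLocal}. This gives
  \[ \nu(\ell_i) = r_iL_i^0x_i \,, \qquad \nu(\Delta_i) = r_i(A_ix_j + B_ix_i) \,, \]
  and likewise with $i$ and $j$ exchanged. Evaluating the left sides by
  \eqref{nu} and Lemma~\ref{LemmaFun}, we get the other four equations
  of~\eqref{lin}.

  By~(II), all five unknowns vanish. Then $\nu = 0$ by~\eqref{nu}, so $R = pR_1$
  with $R_1 \in \CJ(W)$ by Lemma~\ref{LemmaLog}(c). Thus $\kappa$ is trivial
  on~$I_p$. Since $x_i = x_j = 0$, it comes from $H^1(\Gamma_\Q,T_2)$, and its
  lift is trivial on~$I_p$ because $(T_1/T_2)^{I_p} = 0$. By~(III$'$) we have
  $\kappa = 0$, so $R = pR_2$ with $R_2 \in J(\Q)$. Now
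  $R_2 - R_1 \in J[p]^{I_p} = J[\pi]$, and Lemma~\ref{LemmaLog}(b) gives
  $R_2 \in \CJ(W)$. This contradicts the choice of~$e$.
\end{proof}

Thm.~\ref{ThmCrit} follows from Prop.~\ref{PropDesc} and Lemma~\ref{LemmaReg}.


\section{Determining the Rational Points} \label{S:Points}

We now take $7 \le p \le 23$. The following table gives our choice of~$k$ and
the constants of~\eqref{defs}. Triples are indexed by $1,2,3$.
\[ \begin{array}{c|c|c|c|c|c|c}
    p & k & \mu & \delta & L^0 & A & B \\ \hline
    7  & 3 & (5,6,3)    & 5  & (0,5,1)   & (2,3,1)   & (1,0,5) \\
    11 & 2 & (10,0,1)   & 5  & (6,5,10)  & (9,1,9)   & (8,4,1) \\
    13 & 2 & (11,8,7)   & 10 & (5,3,0)   & (4,1,11)  & (6,5,5) \\
    17 & 3 & (16,10,8)  & 10 & (8,7,11)  & (12,16,3) & (9,5,6) \\
    19 & 3 & (7,18,13)  & 7  & (17,6,4)  & (3,11,5)  & (8,10,3) \\
    23 & 1 & (17,17,12) & 1  & (5,22,12) & (17,1,5)  & (0,0,17)
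   \end{array} \]
Each entry can be checked from~\eqref{Delta}, using only Fermat quotients and
sums of $p-1$ terms. For $P$ not reducing to a cusp, $D_i(P)$ is the
coefficient of $r_i$ in $4\Delta(t(P))$, computed in $\CO_K/p$. For example,
let $p=7$ and $P=P_0$. With $\sqrt2 = 3$ we have $t = 1+5\sqrt3$,
$\ell(t) = 1+6\sqrt3$ and $\Delta(t) = 4+3\sqrt3$. With $\sqrt2 = 4$ we have
$t = 2+3\sqrt3$, $\ell(t) = 4+6\sqrt3$ and $\Delta(t) = 2+2\sqrt3$. So
$4\Delta(t) = 5+3\sqrt6+3\sqrt3+6\sqrt2$, and $D(P_0) = A+B = (3,3,6)$.

\begin{Lemma} \label{LemmaI}
  Condition {\rm (I)} holds for $7 \le p \le 23$.
\end{Lemma}

\begin{proof}
  Table~\ref{Tab} has one row for each $V$-orbit in $X(\F_p)$. Above
  $u = (1,1,1)$ we take $P = P_0$. Above the other points we take an admissible
  $P$ with $L_2(P) = 0$, or with $L_1(P) = 0$ if $u_2 = 0$.

  We substitute \eqref{vary} into~\eqref{sieve}. If no $L_m^0$ vanishes, the
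  equations for $L_1,L_2,L_3$ express the $n_m$ in terms of~$\theta$, and the
  equations for $D_1,D_2,D_3$ then have degree at most~$2$ in~$\theta$. For
  $p=7$ and~$13$, the equations for $L_1,L_2,L_3$ determine $\theta$ and two of
  the~$n_m$, and the remaining equations are linear in the third.

  Column~(a) lists the $\theta$ for which the equations for $L_1,L_2,L_3,D_1$
  are soluble. Column~(b) lists those that survive the equation for~$D_2$ as
  well. In the rows of~$P_0$ we are left with $\theta = 0$ and
  $n_1=n_2=n_3=1$. Four other rows survive, all with $\theta = n_2 = 0$. In
  these the equation $D_3 = B_3n_3$ reads $3 = 4$ (for $p=7$), $4 = 13$ and
  $12 = 5$ (for $p=17$), and $9 = 4$ (for $p=23$). So they are excluded too.
\end{proof}

\begin{table}[htbp]
\[ \begin{array}{c|c|c|c|c|c}
    p & u & L(P) & D(P) & \text{(a)} & \text{(b)} \\ \hline
    7  & (1,1,1)  & (0,5,1)   & (3,3,6)   & 0    & 0 \\
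       & (0,1,3)  & (1,0,0)   & (4,0,0)   & -    & - \\
       & (3,1,0)  & (0,0,5)   & (0,0,3)   & 0    & 0 \\ \hline
    11 & (1,1,1)  & (6,5,10)  & (6,5,10)  & 0,6  & 0 \\
       & (2,1,3)  & (1,0,9)   & (8,7,0)   & -    & - \\
       & (3,1,2)  & (1,0,9)   & (8,1,10)  & -    & - \\ \hline
    13 & (1,1,1)  & (5,3,0)   & (10,6,3)  & 0    & 0 \\
       & (4,1,5)  & (8,0,5)   & (7,7,4)   & 12   & - \\
       & (5,1,4)  & (0,0,5)   & (6,7,12)  & 2    & - \\
       & (1,0,5)  & (0,0,0)   & (0,4,0)   & 0    & - \\ \hline
    17 & (1,1,1)  & (8,7,11)  & (4,4,9)   & 0,5  & 0 \\
       & (0,1,6)  & (8,0,0)   & (15,0,0)  & -    & - \\
       & (6,1,0)  & (0,0,4)   & (0,0,4)   & 0    & 0 \\
       & (2,1,7)  & (9,0,12)  & (8,15,12) & 0,1  & 0 \\
       & (7,1,2)  & (9,0,12)  & (16,10,6) & 5,13 & - \\
       & (1,0,4)  & (0,0,0)   & (0,7,0)   & 0    & - \\ \hline
    19 & (1,1,1)  & (17,6,4)  & (11,2,8)  & 0,2  & 0 \\
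       & (2,1,6)  & (9,0,17)  & (4,0,2)   & 7,15 & - \\
       & (6,1,2)  & (9,0,8)   & (6,3,17)  & -    & - \\
       & (4,1,9)  & (13,0,4)  & (4,15,17) & -    & - \\
       & (9,1,4)  & (7,0,2)   & (7,0,1)   & 7,9  & - \\ \hline
    23 & (1,1,1)  & (5,22,12) & (17,1,22) & 0,5  & 0 \\
       & (0,1,5)  & (18,0,0)  & (8,0,0)   & -    & - \\
       & (5,1,0)  & (0,0,15)  & (0,0,9)   & \text{all} & 0 \\
       & (3,1,4)  & (11,0,3)  & (3,21,22) & -    & - \\
       & (4,1,3)  & (21,0,17) & (3,16,6)  & -    & - \\
       & (6,1,9)  & (6,0,5)   & (4,10,18) & -    & - \\
       & (14,1,6) & (1,0,15)  & (2,10,14) & -    & -
   \end{array} \]
\caption{The sieve. The last row is the orbit of the cusps.} \label{Tab}
\end{table}

\begin{Lemma} \label{LemmaII}
  Condition {\rm (II)} holds for the pairs $(p,k)$ chosen above.
\end{Lemma}

\begin{proof}
  For $p \le 17$ we have $\chi_i(p) = \chi_j(p) = -1$. If $\gamma \ne 0$, we
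  scale so that $\gamma = 4$, $\phi_i = i-k$ and $\phi_j = j-k$. The third
  equation of~\eqref{lin} then reads $0=2$ for $p=7$ and $0=9$ for $p=13$. For
  $p=11$ and~$17$, the third and fourth equations give $(x_i,x_j) = (10,3)$ and
  $(1,12)$, and the fifth reads $4=1$ and $0=6$, respectively. Hence
  $\gamma = \phi_i = \phi_j = 0$. Since $L_j^0$ and $B_i$ are non-zero, we get
  $x_j = x_i = 0$.

  For $p=19$, the first two equations give $\gamma = \phi_i = 0$. If
  $\phi_j \ne 0$, we scale so that $\phi_j = 2$. Then $(x_i,x_j) = (9,14)$, and
  the fifth equation reads $0=7$. So $\phi_j = 0$ and $x_i = x_j = 0$.

  For $p=23$, we get $\gamma = 0$, $x_i = -5\phi_i+4\phi_j$ and
  $x_j = -6\phi_i+10\phi_j$. The fifth equation gives $\phi_j = 3\phi_i$, and
  the sixth becomes $6\phi_i = 12\phi_i$. So all unknowns vanish.
\end{proof}

We turn to~(III). Let $\chi$ be one of our characters, of
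conductor~$\mathfrak f$, and let $m \le p-3$ be even. Splitting the sum that
defines $B_{1,\chi\omega^{m-1}}$ by the Chinese remainder theorem gives
\[ \frac{B_{m,\chi}}{m} \equiv -2\chi(p)\,\mathfrak f^{m-1}S_m(\chi) \bmod p \,,
   \qquad S_m(\chi) = \sum_{0<a<p/2} a^{m-1} \sum_{0<b<\mathfrak f a/p} \chi(b) \,. \]
The residues of these sums for $m = 2,4,\dots,p-3$ are as follows.
\[ \begin{array}{c|l|l}
    p & S_m(\chi_i) & S_m(\chi_j) \\ \hline
    7  & 1,2 & 3,2 \\
    11 & 9,\mathbf{0},1,10 & 7,10,4,1 \\
    13 & 9,8,12,5,5 & 5,5,1,4,12 \\
    17 & 15,15,10,15,7,4,4 & 10,1,5,1,2,7,16 \\
    19 & 7,3,14,9,4,15,13,15 & 8,4,13,16,2,18,16,16 \\
    23 & 21,\mathbf{0},5,18,21,4,21,11,6,2 & 10,22,11,1,13,2,5,12,8,9
   \end{array} \]
The order of $3$ modulo $11$, $13$ and~$23$ is $5$, $3$ and~$11$. So (III)
holds for $p = 7,13,17,19$. For $p = 11$ and~$23$ its only defect is that
$p \mid B_{4,\chi_i}$.

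\begin{Lemma} \label{LemmaIrr}
  Condition {\rm (III$'$)} holds for $(p,k) = (11,2)$ and $(23,1)$.
\end{Lemma}

\begin{proof}
  Put $\chi = \chi_i$ and $\lambda = \lambda_i$. In the first case
  $\mathfrak f = 8$ and $\lambda = 4$, and we put $q = 2$. In the second case
  $\mathfrak f = 12$ and $\lambda = -1/3$, and we put $q = 3$.

  The proof of Lemma~\ref{LemmaReg} applies except at the factors
  $\chi\omega^4$ and $\chi\omega^{p-4}$. The real cyclotomic fields of
  conductors $88$ and~$276$ have class number~$1$ \cite{Miller}. So
  $\Cl(\chi\omega^4) = 0$, and $\Cl(\chi\omega^{p-4})$ is cyclic
  by~\eqref{refl}. It remains to exclude a class in $H^1(\Gamma_\Q,T_{p-4})$
  that is trivial on~$I_p$ and has non-zero image
  $b \in H^1(\Gamma_\Q,\chi\omega^{-3})$.

  Multiplication by $\pi^{p-5}$ identifies $(T_1/T_3)\otimes\omega^{-4}$ with
  $T_{p-4}/T_{p-2}$. So \eqref{toM} carries such a class to
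  $H^1(\Gamma_K,M_i\otimes\omega^{-4})$. Its $\chi_j\omega^{-3}$-component is
  zero. It therefore comes from $M'\otimes\omega^{-4}$, where $M' \subset M_i$
  is the extension of $\F_p(1)$ by $\F_p(2)$ with class~$\lambda$. This module
  is defined over~$\Q$. Projecting to the $\chi$-eigenspace, we obtain a lift
  \[ b' \in H^1(\Gamma_\Q,M'\otimes\chi\omega^{-4}) \]
  of~$b$ that is trivial on~$I_p$. The module has no $I_p$-invariants and no
  cohomology over $\Q_2$ or~$\Q_3$, so $b'$ is locally trivial at $2$, $3$
  and~$p$. Write $b' = (e,b)$ with $de = -\lambda\cup b$, where $\lambda$ also
  denotes its Kummer cocycle.

  The Eisenstein series of weight~$4$ with eigenvalues $1+\chi(l)l^3$ has
  constant term $-B_{4,\chi}/8$ at~$\infty$ and vanishes at the other cusps of
  $X_0(\mathfrak f)$. It is thus cuspidal modulo~$p$. By the Deligne-Serre
  lemma, there is a newform in $S_4(\mathfrak f,\chi)$ with
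  $a_l \equiv 1+\chi(l)l^3$ for all primes~$l$. The characteristic polynomial
  of $U_q$ on this space is
  \[ x^2+2x+8 \qquad\text{or}\qquad x^4+6x^2+729 \,; \]
  these are the newform orbits 8.4.b.a and 12.4.b.a of~\cite{LMFDB}. Its value
  at~$1$ is $11$ or $2^5\cdot23$, and $1$ is a simple root modulo~$p$. Hence
  our newform has coefficients in~$\Z_p$, and $a_q \not\equiv 1 \bmod p^2$.

  Let $\rho$ be its $p$-adic representation. Locally at~$p$, it has an
  unramified quotient character congruent to~$1$. Locally at a prime
  $l \mid \mathfrak f$, it is the sum of the unramified character with
  Frobenius value~$a_l$ and a ramified character. For both facts see
  \cite[Thm.~3.26]{Hida}. By \cite[Prop.~2.1]{Ribet}, we can choose a lattice
  whose reduction $\bar\rho$ is non-split, with trivial submodule and quotient
  $\chi\omega^3$. This extension splits locally at~$p$. Since
  $\Cl(\chi\omega^{-3})$ is cyclic, we may take its cocycle to be~$b$.

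  Apply the connecting map of
  $0 \to \bar\rho \to \rho/p^2 \to \bar\rho \to 0$ to the invariant vector.
  This gives a cocycle $(\psi,c)$, with values in $\F_p$ and $\chi\omega^3$,
  such that $d\psi = -b\cup c$. Then
  \[ \lambda\cup\psi + e\cup c \]
  is a $2$-cocycle on~$\Gamma_\Q$ with values in~$\F_p(1)$. We compute its
  local invariant at $l \in \{2,3,p\}$. There $b = db_l$ for a
  $0$-cochain~$b_l$, and the cocycle becomes $\lambda\cup\psi_l + e_l\cup c$,
  with $\psi_l = \psi + b_l\cup c$ and $e_l = e - \lambda\cup b_l$. Here $e_l$
  is a coboundary, because $b'$ is locally trivial. The character $1+p\psi_l$
  is the reduction modulo~$p^2$ of the local constituent of~$\rho$ that is
  congruent to~$1$. In particular $\psi_l$ is unramified, and the invariant
  at~$l$ is $\pm\ord_l(\lambda)\,\psi_l(\mathrm{Frob}_l)$.

  This is zero for $l \ne q$. For $l = q$ it is
  $\pm\ord_q(\lambda)(a_q-1)/p$, which is non-zero modulo~$p$. But the local
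  invariants of a Brauer class add up to zero, so we have a contradiction.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Thm}]
  We may assume that $n = p$ is prime. The cases $p = 2$, $3$ and~$5$ are the
  theorems of Fermat and Euler, of~\cite{BGHT} and of~\cite{SS} quoted in the
  introduction. For $7 \le p \le 23$, conditions (I) and~(II) hold by Lemmas
  \ref{LemmaI} and~\ref{LemmaII}. Condition (III$'$) holds by
  Lemma~\ref{LemmaReg} for $p = 7,13,17,19$ and by Lemma~\ref{LemmaIrr} for
  $p = 11, 23$. The theorem follows from Prop.~\ref{PropDesc}.
\end{proof}

\begin{Remark}
  The smallest exponent left open is~$29$. There (III) fails for every~$k$,
  since $B_{4,\chi_1} = -72\cdot29$ and $3$ is a primitive root modulo~$29$.
\end{Remark}


\end{document}
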